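\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sgp}{\mathcal{S}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\co}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Independent sets and Kazhdan--Lusztig $\tR$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the nonzero coefficients of an $\tR$-polynomial of a symmetric group need not form a unimodal sequence, which disproves the weak form of a conjecture of Brenti. In fact, any number of consecutive coefficients can occur in any prescribed relative order, and the rescaled coefficient distributions approximate every probability measure on the line. The proofs glue direct sums of Bruhat intervals inside double cosets, so as to realize the independence polynomials of a large class of bipartite graphs.
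\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $R$-polynomials of Kazhdan and Lusztig describe the bar involution of the Hecke algebra, and the Kazhdan--Lusztig polynomials are defined in terms of them \cite{KL}. For permutations $u\leq v$ in $\Sgp_n$, the polynomial $R_{u,v}(q)$ also counts the points of an open Richardson variety over the field with $q$ elements. With $\ell=\ell(v)-\ell(u)$, it has a unique expansion
\[
  R_{u,v}(q)=\sum_{j\geq0} c_j\, q^j(q-1)^{\ell-2j},
\]
and the numbers $c_j=c_j(u,v)$ are the coefficients of the \emph{$\tR$-polynomial} $\tR_{u,v}(q)=\sum_j c_jq^{\ell-2j}$. They are nonnegative integers. They count the strata in Deodhar's decomposition of the Richardson variety \cite{deodhar}, and the increasing paths in the Bruhat graph \cite{dyer}. They also occur among the coefficients of the complete $\mathbf{cd}$-index \cite{billera-brenti}, all of which were recently shown to be nonnegative \cite{cd}.

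Kazhdan--Lusztig polynomials themselves can have any shape: by a theorem of Polo, every polynomial with nonnegative integer coefficients and constant term $1$ occurs in some symmetric group \cite{polo}. The $\tR$-polynomials have appeared to be much more regular. In 1998, Brenti conjectured that the sequence $c_0,c_1,c_2,\ldots$ is log-concave, and in particular unimodal, for every interval in a symmetric group \cite{brenti98}; see also the problem list \cite{brenti24}. Gaetz recently gave a counterexample to log-concavity \cite{gaetz}. A sequence can fail to be log-concave and still have a single peak, however, and as far as we know the question of unimodality has remained open.

We show that unimodality fails, and that nothing resembling it holds. There is an explicit interval in $\Sgp_{792}$ with
\[
  c_{70}>c_{71}<c_{72}
\]
(Example~\ref{ex.792}). For every $m$, each of the $m!$ strict orderings is realized by $m$ consecutive terms $c_j,\ldots,c_{j+m-1}$ for some interval (Theorem~\ref{t.order}). The failure is also visible on a large scale. The sequence can have any number of peaks, separated by valleys which are exponentially deep in $n$, and after rescaling it can approximate any probability measure on $\R$ (Theorem~\ref{t.shape}).

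These statements come from an exact realization theorem. We work with the generating polynomial
\[
  Q_{u,v}(t)=\sum_{j\geq 0}c_j(u,v)\,t^j ,
\]
and prove that the independence polynomial of every graph in a certain class of bipartite graphs is of this form (Theorem~\ref{t.graphs}). The class contains the complete bipartite graphs, as well as the graph obtained from any graph by subdividing each edge once.

A connection with independent sets is to be expected. Open Richardson varieties are cluster varieties \cite{CGGLSS,GLSS}, and Lam and Speyer count the points of an acyclic cluster variety by a sum over the independent sets of its quiver \cite{lam-speyer}. The difficulty is to produce suitable graphs inside a symmetric group, since we need to join every vertex of one large set to every vertex of another. We do this with two operations, both built from direct sums of permutations (\S\ref{s.marked}). They are justified by a short computation in the Hecke algebra (\S\ref{s.cosets}), and no cluster theory is needed.

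On the graph-theoretic side, the model for Theorem~\ref{t.order} is the theorem of Alavi, Malde, Schwenk, and Erd\H{o}s that independence sequences of arbitrary graphs are unconstrained \cite{AMSE}. Their examples are built from large cliques, which are not available to us. We use instead the competition between powers of $1+t$ and $1+2t$ that Bhattacharyya and Kahn found in a bipartite graph \cite{BK}. Example~\ref{ex.792} comes from their graph.

\section{Preliminaries}

\subsection{Permutations}

We write permutations in one-line notation, $w=[w(1),\ldots,w(n)]$, and compose them as functions. The simple reflection $s_i$ exchanges $i$ and $i+1$. The index $i$ is an \define{ascent} of $w$ if $w(i)<w(i+1)$, or equivalently $\ell(ws_i)>\ell(w)$. If $u\leq v$ in Bruhat order, then
\begin{equation}\label{e.bruhat}
  u(1)+\cdots+u(k)\leq v(1)+\cdots+v(k)\quad\text{for all }k.
\end{equation}
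The \define{direct sum} of $u\in\Sgp_n$ and $u'\in\Sgp_{n'}$ is
\[
  u\oplus u'=[u(1),\ldots,u(n),\,n+u'(1),\ldots,n+u'(n')].
\]

A partition $I$ of $\{1,\ldots,n\}$ into intervals, called \define{blocks}, determines a Young subgroup $W_I\subseteq\Sgp_n$. We need the following standard facts about double cosets of two such subgroups \cite[\S2.1]{GP}. A permutation $x$ is the unique shortest element of $W_IxW_J$ exactly when $x$ is increasing on the blocks of $J$ and $x^{-1}$ is increasing on the blocks of $I$. Assume this is so. The nonempty sets $B\cap x(B')$, for $B$ a block of $I$ and $B'$ a block of $J$, are the blocks of a partition $K$, and
\[
  W_K=W_I\cap xW_Jx^{-1}.
\]
For $p\in W_K$ we write $p^x=x^{-1}px\in W_J$. Let $W_I^K$ be the set of elements of $W_I$ which are increasing on the blocks of $K$. Every element of $W_I$ is uniquely a product $ap$ with $a\in W_I^K$ and $p\in W_K$. Every element of $W_IxW_J$ is uniquely a product
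\begin{equation}\label{e.factor}
  a\,x\,b,\qquad a\in W_I^K,\quad b\in W_J.
\end{equation}
Lengths add in both factorizations.

\subsection{The Hecke algebra}

The Hecke algebra of $\Sgp_n$ is generated over $\Z[q]$ by elements $T_1,\ldots,T_{n-1}$ satisfying the braid relations and $T_i^2=1+qT_i$. Their inverses $U_i=T_i-q$ satisfy the braid relations and
\[
  U_i^2=1-qU_i.
\]
Products along reduced words give two bases, $\{T_w\}$ and $\{U_w\}$, and $T_w^{-1}=U_{w^{-1}}$. We write $\co{h}{w}$ for the coefficient of $U_w$ in an element $h$. The coefficient of the identity is the usual symmetrizing trace: $\co{U_yU_w}{\id}$ is $1$ if $yw=\id$, and $0$ otherwise \cite[\S8.1]{GP}. Therefore
\begin{equation}\label{e.trace}
  \co{h}{w}=\co{h\,T_w^{-1}}{\id}.
\end{equation}

The \define{$\tR$-polynomials} are the entries of the transition matrix between the two bases:
\[
  \tR_{u,v}=\co{T_v}{u}.
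\]
The polynomial $\tR_{u,v}$ is zero unless $u\leq v$, in which case it is monic of degree $\ell(v)-\ell(u)$. One has $\tR_{u,v}=\tR_{u^{-1},v^{-1}}$ and $\tR_{u\oplus u',v\oplus v'}=\tR_{u,v}\,\tR_{u',v'}$. A general reference is \cite[Chapter~5]{BB}. The polynomials of the introduction are determined by
\[
  \tR_{u,v}(q)=q^{\ell(v)-\ell(u)}\,Q_{u,v}(t),\qquad t=q^{-2},
\]
so $Q_{u,v}$ is either zero or has constant term $1$. For a simple reflection $s$ with $vs<v$, the equation $T_v=T_{vs}(U_s+q)$ gives the familiar recursion
\begin{equation}\label{e.recursion}
  Q_{u,v}=\begin{cases} Q_{us,vs} & \text{if } us<u;\\ Q_{u,vs}+t\,Q_{us,vs} & \text{if } us>u.\end{cases}
\end{equation}

If $v$ is a product of distinct simple reflections, then distinct subwords of this product are reduced words for distinct permutations. Expanding $T_v=\prod(U_i+q)$ shows that $Q_{u,v}=1$ for all $u\leq v$ in this case.

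\begin{example}\label{ex.3412}
Let $v=[3,4,1,2]=s_2s_1s_3s_2$, and let $p$ be one of $\id$, $s_1$, $s_3$, $s_1s_3$. We always have $p\leq s_2s_1s_3$, while $ps_2\leq s_2s_1s_3$ only for $p=\id$. Applying \eqref{e.recursion} with $s=s_2$, we find
\[
  Q_{\id,v}=1+t\qquad\text{and}\qquad Q_{s_1,v}=Q_{s_3,v}=Q_{s_1s_3,v}=1.
\]
Each vertex of our graphs will be represented by one copy of this interval.
\end{example}

\section{Double cosets}\label{s.cosets}

When $u$ and $v$ lie in the same double coset, $\tR_{u,v}$ can be computed from the two Young subgroups separately. Let $x$ be the shortest element of $W_IxW_J$, and let $K$ be as above.

\begin{proposition}\label{p.coset}For $a,a'\in W_I^K$ and $b,b'\in W_J$, we have
\[
  \tR_{axb,\,a'xb'}=\sum_{p\in W_K}\tR_{ap,a'}\cdot\co{U_{p^x}T_{b'}}{b}.
\]
\end{proposition}

\begin{proof}
We want the coefficient of $U_{axb}$ in $T_{a'}T_xT_{b'}$. The elements $U_w$, for $w$ in a fixed double coset, span a submodule which is stable under multiplication by $T_{a'}$ on the left and $T_{b'}$ on the right. The difference $T_x-U_x$ involves only permutations shorter than $x$, and these lie in other double cosets. So we may replace $T_x$ by $U_x$.

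For $p\in W_K$, lengths add on both sides of $px=xp^x$, so $U_pU_x=U_xU_{p^x}$. It follows that
\[
  T_{a'}U_xT_{b'}=\sum_{c\in W_I^K}\ \sum_{p\in W_K}\tR_{cp,a'}\;U_cU_x\,(U_{p^x}T_{b'}).
\]
The factor in parentheses is a combination of elements $U_d$ with $d\in W_J$, and $U_cU_xU_d=U_{cxd}$. The formula follows from the uniqueness in \eqref{e.factor}.
\end{proof}

In particular, taking $W_I$ to be trivial gives
\begin{equation}\label{e.onesided}
  \tR_{xb,xb'}=\tR_{b,b'}
\end{equation}
whenever $b,b'\in W_J$ and $x$ is increasing on the blocks of $J$.

The next lemma supplies permutations $b$ and $b'$ for which a single term of the sum survives. For $k\geq1$, define elements of $\Sgp_{2k}$ by
\begin{align*}
  b_k&=[\,2,4,\ldots,2k-2,\ \ 1,\,2k,\ \ 3,5,\ldots,2k-1\,],\\
  b'_k&=[\,3,5,\ldots,2k-1,\ \ 1,\,2k,\ \ 2,4,\ldots,2k-2\,].
\end{align*}
(For $k=1$, both are the identity.) Each has an ascent at $k$. Let $P\subseteq\Sgp_{2k}$ be the subgroup generated by the commuting reflections $s_1,s_3,\ldots,s_{2k-1}$, and let $p_\circ$ be the product of all of them.

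\begin{lemma}\label{l.select}
For $p\in P$, we have
\[
  \co{U_pT_{b'_k}}{b_k}=\begin{cases}q^{k-1}&\text{if }p=\id;\\0&\text{otherwise,}\end{cases}
  \qquad
  \co{U_pT_{b'_k}}{b_ks_k}=\begin{cases}q^{2k-2}&\text{if }p=p_\circ;\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We have $b'_k=s_2s_4\cdots s_{2k-2}\,b_k$. Lengths add, because $2i$ appears to the left of $2i+1$ in $b_k$. By \eqref{e.trace}, the first coefficient is
\[
  \co{U_p\,(U_2+q)(U_4+q)\cdots(U_{2k-2}+q)}{\id}.
\]
All the generators appearing in this product are distinct, and the first formula follows.

For the second formula, let $d=[1,3,\ldots,2k-1,\,2,4,\ldots,2k]$. This is the shortest element of the coset $Pd$, and $b_ks_k=p_\circ d$. Only terms of $T_{b'_k}$ indexed by elements of $Pd$ can contribute. The first $k$ entries of $d$ and of $b'_k$ have the same sum, and this sum is strictly larger for any other element of $Pd$. By \eqref{e.bruhat}, the only such term is $\tR_{d,b'_k}U_d$. So the coefficient we want is $\tR_{d,b'_k}$ if $p=p_\circ$, and zero otherwise. Finally, $b'_k=dc$, where
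\[
  c=[2,3,\ldots,k,1]\oplus[k,1,2,\ldots,k-1]
\]
is a product of $2k-2$ distinct simple reflections. By \eqref{e.onesided}, we have $\tR_{d,b'_k}=\tR_{\id,c}=q^{2k-2}$.
\end{proof}

\section{Marked pairs and direct sums}\label{s.marked}

To glue intervals, we keep track of several smaller intervals at the same time.

\begin{definition}
Let $E$ be a finite set. A \define{pair marked by $E$} consists of permutations $u,v\in\Sgp_n$, together with a common ascent $i_e$ of $u$ and $v$ for each $e\in E$, such that the sets $\{i_e,i_e+1\}$ are pairwise disjoint. For $S\subseteq E$, let $s_S=\prod_{e\in S}s_{i_e}$. The \define{profile} of the marked pair is the function
\[
  Q(S)=Q_{us_S,\,v}(t).
\]
\end{definition}

In Example~\ref{ex.3412}, one may think of $1+t$ as counting the two states of a vertex, which is either absent or present. Using either of the two marks forces the vertex to be absent.

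\subsection{Merging marks}

The first operation allows one mark to control many vertices.

\begin{proposition}\label{p.merge}
Let $\alpha_1,\ldots,\alpha_N$ be subsets of a finite set $E$, not necessarily distinct, each having at most two elements, and whose union is $E$. Then there is a pair in $\Sgp_{4N}$, marked by $E$, with profile
\[
  Q(S)=(1+t)^{\#\{l\,|\,\alpha_l\cap S=\emptyset\}}.
\]
\end{proposition}

\begin{proof}
By adding new elements to $E$, and forgetting the corresponding marks at the end, we may assume each $\alpha_l$ has exactly two elements. Identify $E$ with $\{1,\ldots,m\}$, and let $k(e)\geq1$ be the number of indices $l$ such that $e\in\alpha_l$.

Let $I$ have blocks $\{4l-3,\ldots,4l\}$, for $1\leq l\leq N$. Let $J$ have $m$ blocks, of sizes $2k(1),\ldots,2k(m)$ in this order. Give the numbers $4l-3$ and $4l-2$ the label $\min\alpha_l$, and give $4l-1$ and $4l$ the label $\max\alpha_l$. Let $x$ be the permutation which lists the numbers labelled $1$ in increasing order, then those labelled $2$, and so on. Then $x$ is increasing on the blocks of $J$, and $x^{-1}$ is increasing on the blocks of $I$. The blocks of $K$ are the $2N$ labelled pairs. Conjugation $p\mapsto p^x$ identifies $W_K$ with the product of the groups $P\subseteq\Sgp_{2k(e)}$ of Lemma~\ref{l.select}.

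Now set
\[
  a'=[3,4,1,2]^{\oplus N},\qquad b=b_{k(1)}\oplus\cdots\oplus b_{k(m)},\qquad b'=b'_{k(1)}\oplus\cdots\oplus b'_{k(m)},
\]
and note that $a'\in W_I^K$. We take $u=xb$ and $v=a'xb'$, and let $i_e$ be the $k(e)$th element of the $e$th block of $J$. This is an ascent of $b$ and $b'$. Since lengths add in \eqref{e.factor}, it is an ascent of $u$ and $v$.

Apply Proposition~\ref{p.coset} to $us_S=x(bs_S)$ and $v$. The coefficient $\co{U_{p^x}T_{b'}}{bs_S}$ is a product over the blocks of $J$. By Lemma~\ref{l.select}, it vanishes unless $p$ transposes precisely those pairs whose labels lie in $S$, and for this $p$ it is a power of $q$. So up to a power of $q$, the polynomial $\tR_{us_S,v}$ is equal to $\tR_{p,a'}$. By Example~\ref{ex.3412}, $Q_{p,a'}$ is a product with one factor $1+t$ for each $l$ such that $\alpha_l\cap S=\emptyset$. Since $Q_{us_S,v}$ and $Q_{p,a'}$ both have constant term $1$, they are equal.
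\end{proof}

\subsection{Gluing along a mark}

The second operation combines two marked pairs, using up one mark of each.

\begin{proposition}\label{p.glue}
Let $(u,v)$ be a pair in $\Sgp_n$, marked by $E$, with profile $Q$, and fix $e\in E$. Let $y,z\in\Sgp_{n'}$ have a common ascent $j$, and set $F=Q_{y,z}$ and $G=Q_{ys_j,z}$. Then there is a pair in $\Sgp_{n+n'-2}$, marked by $E\smallsetminus\{e\}$, with profile
\[
  Q'(S)=Q(S)\cdot G+Q(S\cup\{e\})\cdot(F-G).
\]
\end{proposition}

\begin{proof}
Write $i=i_e$. Let $I$ have the block $\{j,\ldots,j+n-1\}$, and let $J$ have the block $\{i,\ldots,i+n'-1\}$, with all other blocks being singletons. Define $x$ by concatenating five increasing runs, some of which may be empty:
\begin{align*}
  x=[\,&j,\ldots,i+j-2;\quad 1,\ldots,j-1;\quad i+j-1,\ i+j;\\
   &n+j,\ldots,n+n'-2;\quad i+j+1,\ldots,n+j-1\,].
\end{align*}
The first, third, and fifth runs contain the values in the large block of $I$, in increasing order. The middle three runs occupy the positions in the large block of $J$, also in increasing order. So $x$ is shortest in its double coset, and $W_K=\{\id,s\}$, where $s=s^x=s_{i+j-1}$.

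Identify $W_I$ with $\Sgp_n$ and $W_J$ with $\Sgp_{n'}$, so that $s$ corresponds to $s_i$ in the first group and to $s_j$ in the second. Let $a,a'\in W_I^K$ correspond to $u,v$, and let $b,b'\in W_J$ correspond to $y^{-1},z^{-1}$. Note that $sb>b$. The new pair is
\[
  u'=a\,x\,(sb),\qquad v'=a'\,x\,b'.
\]
Another mark $i_f$ becomes $i_f$ if $i_f<i$, and $i_f+n'-2$ if $i_f>i$. The two positions at such a mark lie outside the large block of $J$. There the entries of $u'$ and $v'$ are those of $u$ and $v$ at the old mark, increased by $j-1$. So the new marks are common ascents, and multiplying $u'$ on the right by the new $s_S$ has the same effect as replacing $u$ by $us_S$.

The sum in Proposition~\ref{p.coset} now has two terms. Using $U_s^2=1-qU_s$, their coefficients are
\[
  \co{T_{b'}}{sb}=\tR_{ys_j,z}\qquad\text{and}\qquad\co{U_sT_{b'}}{sb}=\tR_{y,z}-q\,\tR_{ys_j,z}.
\]
With $\lambda=\ell(v)-\ell(us_S)$ and $\lambda'=\ell(z)-\ell(y)$, the sum is therefore
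\[
  q^{\lambda}Q(S)\cdot q^{\lambda'-1}G+q^{\lambda-1}Q(S\cup\{e\})\cdot q^{\lambda'}(F-G).
\]
Since $\ell(v')-\ell(u's_S)=\lambda+\lambda'-1$, this is the asserted formula.
\end{proof}

\section{Independence polynomials}\label{s.graphs}

The \define{independence polynomial} of a graph $H$ is $\mathcal{I}_H(t)=\sum t^{|C|}$, the sum over sets $C$ of pairwise non-adjacent vertices.

\begin{theorem}\label{t.graphs}
Let $H$ be a nonempty bipartite graph with parts $A$ and $B$. Suppose $B$ is partitioned into nonempty classes $B_e$, for $e\in E$, so that the neighborhood of each vertex of $A$ is a union of at most two classes. Then
\[
  \mathcal{I}_H(t)=Q_{u,v}(t)
\]
for some $u\leq v$ in $\Sgp_n$, with $n\leq4(|A|+|B|)$.
\end{theorem}

\begin{proof}
Moving isolated vertices into $A$, we may assume every class has a neighbor. For $l\in A$, let $\alpha_l\subseteq E$ index the classes adjacent to $l$. Sorting independent sets by the set $S$ of classes that they meet, we have
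\begin{equation}\label{e.indep}
  \mathcal{I}_H(t)=\sum_{S\subseteq E}(1+t)^{\#\{l\,|\,\alpha_l\cap S=\emptyset\}}\prod_{e\in S}\left((1+t)^{|B_e|}-1\right).
\end{equation}
Start with the marked pair in $\Sgp_{4|A|}$ which Proposition~\ref{p.merge} associates to the sets $\alpha_l$. For each $e$, the same proposition, applied to $|B_e|$ copies of a one-element set, gives a pair in $\Sgp_{4|B_e|}$ with one mark, for which $F=(1+t)^{|B_e|}$ and $G=1$. Glue this pair along the mark $e$, using Proposition~\ref{p.glue}. After doing so for every $e\in E$, we have a pair in $\Sgp_n$, with $n=4|A|+4|B|-2|E|$, whose polynomial is the right-hand side of \eqref{e.indep}. It is nonzero, so $u\leq v$.
\end{proof}

\begin{example}
When $H$ is a single edge, the construction gives
\[
  u=[2,1,5,6,3,4],\qquad v=[5,6,3,4,1,2].
\]
The recursion \eqref{e.recursion} confirms that $Q_{u,v}=1+2t$.
\end{example}

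We will use one modification repeatedly. To \define{attach a tail} to a class $B_e$, add a new one-element class to $B$, and add a new vertex to $A$ which is adjacent to this class and to $B_e$. The two new vertices contribute a factor $1+t$ when an independent set meets $B_e$, and a factor $1+2t$ when it does not.

\begin{example}\label{ex.792}
Take a class of size $56$ and attach $95$ tails to it. Here $|A|=95$, $|B|=151$, and $|E|=96$, so we obtain $u\leq v$ in $\Sgp_{792}$ with
\[
  Q_{u,v}(t)=(1+2t)^{95}+(1+t)^{151}-(1+t)^{95}.
\]
This is the polynomial of Bhattacharyya and Kahn \cite{BK}. Its coefficients are $c_j=(2^j-1)\binom{95}{j}+\binom{151}{j}$. Rounded to four digits,
\[
  c_{70}\approx1.899\cdot10^{44},\qquad c_{71}\approx1.880\cdot10^{44},\qquad c_{72}\approx1.883\cdot10^{44}.
\]
So $Q_{u,v}$ is not unimodal. (The results of the next section do not depend on this computation.)
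\end{example}

\section{The shape of the coefficients}\label{s.shape}

A nonzero polynomial $f=\sum f_jt^j$ with nonnegative coefficients determines a probability distribution on $\Z$, giving mass $f_j/f(1)$ to $j$. We call this the \define{distribution} of $f$. For any polynomial, we write $\|f\|=\sum|f_j|$.

\subsection{Mixtures}

Fix $r\geq1$, and integers $h_e\geq g_e\geq0$ for $1\leq e\leq r$. Set $D=h_1+\cdots+h_r$, and
\[
  P_k(t)=(1+t)^{h_1+\cdots+h_k}\,(1+2t)^{g_{k+1}+\cdots+g_r}\qquad\text{for }0\leq k\leq r.
\]
Up to a common factor and a small error, every positive integer combination of these polynomials can be realized. The weights will be numbers of order ideals in a poset. (Encoding order ideals by independent sets of a bipartite graph is a known device in the complexity of counting; compare \cite{DGGJ}.)

\begin{proposition}\label{p.mixture}
Let $w_0,\ldots,w_r$ be positive integers, and let $\nu=r+2\sum_k\lfloor\log_2w_k\rfloor$. For any integers $M\geq1$ and $L\geq M\nu^2$, there are $u\leq v$ in $\Sgp_n$, with $n\leq8(L+D)$, such that
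\[
  \Big\|\,Q_{u,v}-(1+t)^L\sum_{k=0}^rw_kP_k\,\Big\|\leq2^{L-M}\,3^{\nu+D}.
\]
\end{proposition}

\begin{proof}
The empty poset has one order ideal. Adding an isolated element to a poset doubles the number of ideals, and adding a new maximum increases it by one. So there is a poset $\Pi_k$ with exactly $w_k$ ideals and at most $2\lfloor\log_2w_k\rfloor$ elements. Form the ordinal sum
\[
  \Pi=\big(\,\Pi_0<\{1\}<\Pi_1<\{2\}<\cdots<\{r\}<\Pi_r\,\big),
\]
with order relation $\preceq$. It has at most $\nu$ elements. Each ideal of $\Pi$ meets $\{1,\ldots,r\}$ in a set $\{1,\ldots,k\}$, and exactly $w_k$ ideals do so for a given $k$. Put $g_e=h_e=0$ for the elements $e$ of the posets $\Pi_k$, and let $\rho\leq\nu^2$ be the number of pairs $e\preceq f$ in $\Pi$, including those with $e=f$.

We build a graph $H$ as follows. For each $e\in\Pi$, take a class $B_e$ of size
\[
  n_e=h_e-g_e+M\cdot\#\{f\,|\,e\preceq f\}\geq M,
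\]
and attach $g_e$ tails to it. For each pair $e\preceq f$, put $M$ vertices in $A$, each with neighborhood $B_e\cup B_f$. Finally, put $L-M\rho$ isolated vertices in $A$. This graph has at most $2(L+D)$ vertices, and Theorem~\ref{t.graphs} applies to it. Its independence polynomial is
\begin{align*}
  \sum_{S\subseteq\Pi}&(1+t)^{L-M\rho+M\cdot\#\{e\preceq f\,|\,e,f\notin S\}}\\
  &\qquad\times\prod_{e\in S}\big((1+t)^{n_e}-1\big)(1+t)^{g_e}\ \prod_{e\notin S}(1+2t)^{g_e}.
\end{align*}

Expand the factors $(1+t)^{n_e}-1$, obtaining at most $3^\nu$ terms in all. For a given $S$, the term in which $-1$ is never chosen is
\begin{equation}\label{e.term}
  (1+t)^{L-M\beta(S)}\prod_{e\in S}(1+t)^{h_e}\prod_{e\notin S}(1+2t)^{g_e},
\end{equation}
where $\beta(S)$ is the number of pairs $e\preceq f$ with $e\notin S$ and $f\in S$. We have $\beta(S)=0$ exactly when $S$ is an ideal, and these terms add up to $(1+t)^L\sum w_kP_k$. In general, \eqref{e.term} has norm at most $2^{L-M\beta(S)}3^D$. Choosing $-1$ in place of $(1+t)^{n_e}$ divides the norm by $2^{n_e}\geq2^M$. So each of the remaining terms has norm at most $2^{L-M}3^D$.
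\end{proof}

Let $\pi_k$ be the distribution of $(1+t)^LP_k$, and let $\mu_k$ be its mean. This is the law of a sum of at most $L+D$ independent Bernoulli variables, each with mean $\frac12$ or $\frac23$. We have
\begin{equation}\label{e.means}
  \frac{P_k(1)}{P_{k-1}(1)}=\frac{2^{h_k}}{3^{g_k}}\qquad\text{and}\qquad\mu_k-\mu_{k-1}=\frac{h_k}{2}-\frac{2g_k}{3}.
\end{equation}
We will always take $h_k$ close to $g_k\log_23$. Then the masses $P_k(1)$ are comparable, while consecutive means differ by about $\delta g_k$, where
\[
  \delta=\tfrac12\log_23-\tfrac23.
\]
This constant is positive, because $3^3>2^4$.

\subsection{Peaks and limit shapes}

\begin{theorem}\label{t.shape}
Let $w_0,\ldots,w_r$ be positive integers, with $r\geq1$. For an unbounded sequence of integers $N$, there are intervals $u_N\leq v_N$ in symmetric groups of rank $O(N)$, and real numbers $m_N$, with the following properties. Let $X_N$ be a random variable with the distribution of $Q_{u_N,v_N}$, and let $Y_N=(X_N-m_N)/\delta N$.
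\begin{enumerate}
\item[(i)] The law of $Y_N$ converges weakly to the measure on $\{0,\ldots,r\}$ giving mass $w_k/(w_0+\cdots+w_r)$ to $k$.
\item[(ii)] For each $\epsilon>0$, the probability that $Y_N$ is at distance more than $\epsilon$ from $\{0,\ldots,r\}$ is exponentially small in $N$.
\end{enumerate}
In particular, for large $N$ the coefficients of $Q_{u_N,v_N}$ have at least $r+1$ peaks, separated by coefficients which are exponentially smaller. Furthermore, every probability measure on $\R$ is a weak limit of affine rescalings of distributions of polynomials $Q_{u,v}$.
\end{theorem}

\begin{proof}
By Dirichlet's approximation theorem, there is an unbounded sequence of integers $N$, together with integers $h=h(N)$, such that $h-N\log_23\to0$. Apply Proposition~\ref{p.mixture} with
\[
  g_e=N,\qquad h_e=h,\qquad M=(4r+1)N,\qquad L=M\nu^2.
\]
Here $\nu$ is fixed, and $D\leq2rN$ for large $N$. So the rank is $O(N)$, and the error has norm at most $3^\nu\,2^{L-N}$. The main term has norm at least $2^L$. Up to $O(2^{-N})$ in total variation, the law of $X_N$ is therefore the mixture of $\pi_0,\ldots,\pi_r$ with weights proportional to $w_kP_k(1)$.

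Take $m_N=\mu_0$. By \eqref{e.means}, we have $P_k(1)/P_0(1)\to1$ and $\mu_k=m_N+k\delta N+o(1)$. Each $\pi_k$ is the law of a sum of $O(N)$ independent Bernoulli variables. By Hoeffding's inequality \cite{hoeffding}, it gives exponentially small mass to the integers at distance more than $\epsilon\delta N/2$ from $\mu_k$. This proves (i) and (ii).

By (i), some integer within $\delta N/4$ of each $\mu_k$ has probability at least a constant times $1/N$. By (ii), the integers nearest the midpoints of consecutive means have exponentially small probability. This gives the statement about peaks. The last statement follows from (i) by a diagonal argument, since measures with positive rational weights on a finite arithmetic progression are weakly dense among all probability measures on $\R$.
\end{proof}

\subsection{Consecutive coefficients}

To control individual coefficients, we let the distributions $\pi_k$ overlap, and choose the weights so that their mixture is nearly constant on a short interval. This requires very precise weights. It is possible because $\nu$ is only logarithmic in the numbers $w_k$.

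\begin{theorem}\label{t.order}
For every permutation $\kappa$ of $\{0,\ldots,m-1\}$, there are $u\leq v$ in some symmetric group, and an index $j$, such that the coefficients $c_j,\ldots,c_{j+m-1}$ of $Q_{u,v}$ are positive and satisfy
\[
  c_{j+l}<c_{j+l'}\quad\text{ iff }\quad\kappa(l)<\kappa(l').
\]
\end{theorem}

The proof uses Gauss quadrature, in the following form \cite[\S3.4]{szego}. Let $\varphi(\xi)=(2\pi)^{-1/2}e^{-\xi^2/2}$, and define the Hermite polynomials by $\varphi^{(d)}(-\xi)=\He_d(\xi)\varphi(\xi)$. The polynomial $\He_m$ has distinct real zeros $\xi_0<\cdots<\xi_{m-1}$, and there are positive numbers $\omega_k$ such that
\begin{equation}\label{e.gauss}
  \sum_{k=0}^{m-1}\omega_k\,\He_d(\xi_k)=\begin{cases}1&\text{if }d=0;\\0&\text{if }1\leq d\leq m-1.\end{cases}
\end{equation}
The matrix $(\He_d(\xi_k))_{0\leq d,k\leq m-1}$ is invertible, since $\He_d$ has degree $d$.

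\begin{proof}
We may assume $m\geq2$, and we take $r=m-1$. Let $\sigma$ be a large integer. Limits are taken as $\sigma\to\infty$, and implied constants depend only on $m$. Set
\[
  L=4\sigma^2,\qquad g_e=\lfloor(\xi_e-\xi_{e-1})\sigma/\delta\rfloor,\qquad h_e=\lfloor g_e\log_23\rfloor.
\]
Then $D=O(\sigma)$. By \eqref{e.means}, we have $2^{-m}\leq P_k(1)/P_0(1)\leq1$, and there is an integer $j$ such that
\[
  \mu_k=j+\xi_k\sigma+O(1)\qquad\text{for all }k.
\]

Let $\Delta$ be the forward difference operator. We claim that
\begin{equation}\label{e.local}
  \sigma^{d+1}\,(\Delta^d\pi_k)(j)\longrightarrow\He_d(\xi_k)\,\varphi(\xi_k).
\end{equation}
Let $\chi_k(\theta)=\sum_l\pi_k(l)\,e^{\ii(l-j)\theta}$. By Fourier inversion, the left-hand side of \eqref{e.local} is
\[
  \frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\sigma^d\,(e^{-\ii\eta/\sigma}-1)^d\;\chi_k(\eta/\sigma)\,d\eta.
\]
After centering at its mean, the factor $(1+t)^L$ contributes $\cos(\eta/2\sigma)^L$ to $\chi_k(\eta/\sigma)$. This tends to $e^{-\eta^2/2}$, and is bounded by $e^{-\eta^2/2}$ on the range of integration. The distribution of $P_k$ has variance $O(\sigma)$, so its centered contribution tends to $1$; it has absolute value at most $1$. So the integrand is bounded by $|\eta|^de^{-\eta^2/2}$, and it tends to $(-\ii\eta)^de^{\ii\xi_k\eta-\eta^2/2}$. By dominated convergence, the limit is $\varphi^{(d)}(-\xi_k)$, as claimed.

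Next we solve for real weights. Consider the equations
\begin{equation}\label{e.target}
  \sum_{k=0}^{m-1}y_k\,\pi_k(j+l)=\frac1\sigma+\frac{\kappa(l)}{\sigma^{m+1}},\qquad0\leq l\leq m-1,
\end{equation}
in the unknowns $y_k$. Applying $\sigma^{d+1}\Delta^d$ at $l=0$, for $0\leq d\leq m-1$, gives an equivalent system. By \eqref{e.local}, its matrix tends to the invertible matrix $(\He_d(\xi_k)\varphi(\xi_k))$, and its right-hand side tends to $(1,0,\ldots,0)$. So \eqref{e.target} has a unique solution for large $\sigma$, and by \eqref{e.gauss},
\[
  y_k\longrightarrow\omega_k/\varphi(\xi_k)>0.
\]

Finally, we round the weights. Let
\[
  w_k=\left\lceil\sigma^{m+2}\,y_k\,\frac{P_0(1)}{P_k(1)}\right\rceil,\qquad M=\lceil\sigma^{3/2}\rceil,\qquad Z=\sigma^{m+2}\,2^LP_0(1).
\]
The $w_k$ are positive integers of size $O(\sigma^{m+2})$. So $\nu=O(\log\sigma)$, and $M\nu^2\leq L$ for large $\sigma$. Let $u\leq v$ be the interval given by Proposition~\ref{p.mixture}. After division by $Z$, the coefficient sequence of $(1+t)^L\sum w_kP_k$ is
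\[
  \sum_k\big(y_k+O(\sigma^{-m-2})\big)\,\pi_k,
\]
and the error has norm at most $2^{-M}3^{\nu+D}=O(\sigma^{-m-2})$. By \eqref{e.target},
\[
  \frac{c_{j+l}(u,v)}{Z}=\frac1\sigma+\frac{\kappa(l)}{\sigma^{m+1}}+O(\sigma^{-m-2})\qquad\text{for }0\leq l\leq m-1.
\]
For large $\sigma$, these numbers are positive and have the required order.
\end{proof}

\begin{remark}
The $\tR$-polynomial of an interval in a standard parabolic subgroup is the same whether it is computed in the subgroup or in the whole group. So Theorems~\ref{t.shape} and \ref{t.order} also hold for the Weyl groups of types B and D.
\end{remark}

\begin{remark}
We have not tried to find the smallest symmetric group in which unimodality fails. Our construction also uses the freedom to choose both endpoints of the interval. It does not decide whether $Q_{u,v}$ is unimodal when $u$ is the identity, or when $v$ is Grassmannian.
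\end{remark}

\end{document}
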